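# The Complexity of Pareto Optimal Batch Exchanges with Constant Function Market Makers

Claude

*Autonomous unpublished manuscript*

## Abstract

A batch exchange clears orders in many assets at a single price vector, and it can draw liquidity from constant function market makers (CFMMs). Such a batch usually has many equilibria. Ramseyer, Goyal, Goel, and Mazières asked whether a Pareto optimal equilibrium, or one of maximum trade volume, can be found in polynomial time. We answer both questions, and we classify the smooth CFMMs, on any number of assets, by the complexity of the first.

For market orders and consistently priced pools there is a dichotomy. If the CFMM is a network of constant product pools, one linear system gives an equilibrium that no allocation Pareto dominates. For every other smooth CFMM, Pareto optimality is NP-hard to approximate within some constant factor, even with one order. Constant product pools also become hard when they charge any positive fee, have a bounded price range, or start at inconsistent prices.

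With limit orders, every smooth CFMM is hard. In a batch with $n$ assets, it is NP-hard to approximate Pareto optimality within $2^{n^c}$ for any constant $c$, or the maximum volume within $n^{1-\varepsilon}$.

## 1 Introduction

Batch auctions execute all orders at common prices, which removes much of the advantage of being first [Budish et al. 2015]. On blockchains they can clear many assets together [Ramseyer et al. 2023; Walther 2019]. Much on-chain liquidity, however, sits in CFMMs, so a batch exchange has to decide how to trade with them.

Ramseyer, Goyal, Goel, and Mazières [2024], henceforth RGGM, gave axioms for this decision. Their axioms let the exchange choose how much of each pool's liquidity to use, and this choice affects the prices that traders receive. RGGM showed that Pareto optimality conflicts with two protections for the pools, and they achieved it for two-asset batches with consistently priced pools. They left open whether an exchange that gives up those protections can efficiently find a Pareto optimal equilibrium in a multi-asset batch. They also asked whether it can efficiently maximize trade volume.

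We show that both problems are NP-hard, and we identify exactly which smooth CFMMs make the first one tractable for market orders. At uniform prices, constant product pools behave like resistors, and using all of their liquidity is optimal. Every other curve lets us build networks in which the exchange gains by withholding liquidity. Deciding what to withhold encodes MAX-CUT.

### 1.1 Preliminaries

A CFMM, or *pool*, has a trading function $f$ and reserves $x$ of $d$ assets. It may move to any point of $S=\{x'\ge0: f(x')\ge f(x)\}$. We assume that $S$ is closed, convex, and upward closed. A trade $z$ lists the net amounts that the pool pays out, and it is *acceptable* if $x-z\in S$.

The pool's *value function* is $V(\pi)=\min_{x'\in S}\pi\cdot x'$ [Angeris and Chitra 2020]. Its *profit function* $\Pi(\pi)=\pi\cdot x-V(\pi)$ is convex and homogeneous of degree one. By separation,

$$z\text{ is acceptable}\iff \pi\cdot z\le\Pi(\pi)\text{ for all }\pi>0. \tag{1}$$

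Powers and quotients of vectors are taken coordinatewise.

A *copy* of a CFMM is obtained by renaming its assets, rescaling their units, and starting at any point of $S$ that attains $V(\pi)$ for some $\pi>0$. *Scaling* a pool multiplies $x$ and $S$ by a constant. A set of pools is *price coherent* if one price vector gives all of them zero profit. We then choose units in which this vector is $\mathbf 1$.

**Definition 1.1.** A CFMM is *regular* if $V$ is $C^3$ on the positive orthant and its Hessian has rank $d-1$ everywhere. It is a *constant product network* if
$$V(\pi)=\sum_{i,j}N_{ij}\sqrt{\pi_i\pi_j}$$
for a symmetric nonnegative matrix $N$.

Such a network is equivalent to a collection of two-asset constant product pools, one for each pair with $N_{ij}>0$, together with idle reserves $N_{ii}$. For $d=2$ it is the Uniswap v2 curve, up to idle reserves.

### 1.2 System Model

We use the model of RGGM. A batch has $n$ assets, some pools, and some orders. A *limit order* $(A,B,k,r)$ holds $k$ units of $A$ and has utility $rx_A+x_B$. It is a *market order* if $r=0$. At prices $p$, its *rate* is $p_A/p_B$.

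A *market equilibrium* consists of prices $p>0$ and trades that meet four conditions.

1. Every asset is conserved.
2. Every participant's trade has value zero at $p$.
3. An order sells everything if its rate exceeds $r$, nothing if its rate is below $r$, and any amount if the two are equal.
4. Every pool's trade is acceptable.

An order's equilibrium utility is therefore $k\max(r,p_A/p_B)$.

**Definition 1.2.** An equilibrium is *$\alpha$-Pareto optimal* if no equilibrium gives every order at least the same utility and gives some order more than $\alpha$ times its utility. The case $\alpha=1$ is Pareto optimality.

The *volume* of an equilibrium is the total value sold by orders, with prices normalized so that the largest is 1.

In our hardness results the CFMM is fixed in advance. The reductions read only an approximation of one rate, or of the volume, so the representation of the output does not matter.

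### 1.3 Our Results

Our main result is a dichotomy.

**Theorem 1.3.** *Fix a regular CFMM on any number of assets. Consider batches of market orders and price-coherent copies of this CFMM.*

*(a) Suppose it is a constant product network. Whenever an equilibrium exists, one linear system yields an equilibrium that no allocation Pareto dominates, even at non-uniform prices.*

*(b) Otherwise, there is a constant $\alpha>1$ such that computing an $\alpha$-Pareto optimal equilibrium is NP-hard, even for batches with one order.*

Part (b) covers every weighted geometric mean pool except the two-asset pool with equal weights. Its proof needs only one point near which $V$ is regular and at which $p\mapsto V(p^2)$ has a nonzero third derivative. It therefore also covers the two-asset StableSwap and logarithmic market scoring rule curves, which are analytic and are not hyperbolas.

The tractable case does not survive common modifications.

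**Theorem 1.4.** *The conclusion of Theorem 1.3(b) holds for each of the following families of two-asset pools:*

*(i) price-coherent constant product pools with any fixed positive fee;*

*(ii) price-coherent copies of any concentrated liquidity pool $f(x)=(x_A+a)(x_B+b)$ with $a,b>0$;*

*(iii) constant product pools that need not be price coherent.*

Limit orders make every curve hard, and by much larger factors.

**Theorem 1.5.** *Fix any regular CFMM, possibly the constant product pool, and constants $c,\varepsilon>0$. For batches of limit orders and price-coherent copies, each of the following is NP-hard:*

*(a) computing a $2^{n^c}$-Pareto optimal equilibrium;*

*(b) deciding whether some equilibrium gives some order more than its initial utility;*

*(c) approximating the maximum volume within a factor $n^{1-\varepsilon}$.*

Parts (a) and (c) answer the two questions of RGGM. Part (b) rules out any approximation of total trader surplus. The constant $\alpha$ in Theorems 1.3 and 1.4 depends on the curve and is close to 1. In §7 we give guarantees for market orders that hold for arbitrary curves.

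### 1.4 Related Work

RGGM introduced the model and *Trading Rule S*, under which a two-asset pool trades as much as it can at the batch prices. They showed that this rule preserves price coherence for constant product pools, with post-batch spot prices $p^2$. Theorem 1.3(a) combines that identity with the argument of the first welfare theorem. Walther [2019] optimizes batches by mixed-integer programming. Peng [2026] approximates volume under incentive constraints, for two assets and one pool. Without uniform prices, routing through CFMMs is a convex problem [Angeris et al. 2022].

The source of our hardness is Braess's paradox. Kulkarni et al. [2022] observed this paradox in selfish routing through CFMMs. Calvert and Keady [1993] showed that, roughly, nonlinear networks avoid it only when all arcs obey one power law. Theorem 1.3 is a computational counterpart of their result. Related optimization problems are NP-hard, including edge removal [Roughgarden 2006], taxation [Cole et al. 2006], and power flow with adjustable lines [Lehmann et al. 2015]. Those reductions choose their edge functions from a rich class. Ours must work with copies of one arbitrary curve, all at the same spot price.

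The reduction for limit orders adapts the problem of finding a path that avoids forbidden pairs [Gabow et al. 1976].

## 2 Batches as Flow Networks

**Definition 2.1 (Link).** A *link* from $A$ to $B$ is a set of pools that trade $A$, $B$, and some *private* assets that nobody else trades. It *carries* $y$ at prices $(p_A,p_B)$ if, for some prices of the private assets, its pools have acceptable zero-value trades that

- conserve the private assets, and
- together pay out $y/p_A$ units of $A$ and take in $y/p_B$ units of $B$.

Its *capacity* $\varphi(p_A,p_B)$ is the supremum of such $y$. We write $g(\lambda)=\varphi(\lambda,1)$.

The values that a link can carry form an interval containing zero. Negative values are flows from $B$ to $A$. Capacity is homogeneous of degree one, and it scales with the pools.

An order that sells value $y$ of $A$ for $B$ is likewise a flow of $y$ from $A$ to $B$. In a batch made of links and orders, conservation of assets says that these flows form a circulation.

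Call a link *monotone* if $\varphi$ is nondecreasing in $p_A$ and nonincreasing in $p_B$. A single pool, with two of its assets as ends and the others private, is monotone because $S$ is upward closed. For a constant product pool, the condition $(x_A-y/p_A)(x_B+y/p_B)\ge x_Ax_B$ gives

$$\varphi(p_A,p_B)=(p_Ax_A-p_Bx_B)^+. \tag{2}$$

We use two consequences of (1). First, taking $\pi=\mathbf 1$ shows that a price-coherent link never carries flow toward its more expensive end. Second, suppose a link carries $y$ at $(p_A,p_B)$, and let $p$ be *any* positive extension of these prices to the private assets. Taking $\pi=p^2$ and summing over the pools gives

$$y\,(p_A-p_B)\le\sum_e\Pi_e(p^2). \tag{3}$$

## 3 Constant Product Networks

For a constant product network that is coherent at $\mathbf 1$, we have $\Pi_e(p^2)=p^\top L_ep$, where $L_e$ is the Laplacian with edge weights $N_{ij}$. Applying Trading Rule S to each constituent pool gives the trade
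$$z_e=(L_ep)/p=\nabla\Pi_e(p^2).$$
This trade has value zero at $p$. By convexity and homogeneity it satisfies (1), with equality at $\pi=p^2$.

**Lemma 3.1.** *Consider an equilibrium in which all pools make these trades. Suppose that no order's limit price lies in the closed interval between its rate and the square of its rate. Then no allocation that conserves assets and is acceptable to the pools Pareto dominates the equilibrium.*

*Proof.* Let $\pi=p^2$, and let $u$ denote an order's utility. An order that sells has $\pi_A/\pi_B>r$, so every bundle $x'\ge0$ satisfies $\pi\cdot x'\ge\pi_Bu(x')$. An idle order has $\pi_A/\pi_B<r$, so $\pi\cdot x'\ge(\pi_A/r)u(x')$. In both cases equality holds for the equilibrium bundle.

A Pareto improvement would therefore strictly increase the total $\pi$-value of the orders' bundles. But each pool already pays out $\Pi_e(\pi)$, which is the most that (1) allows. ∎

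*Proof of Theorem 1.3(a).* Let $L=\sum_eL_e$. With market orders $(A_i,B_i,k_i,0)$ and the trades above, asset $j$ is conserved exactly when
$$(Lp)_j+\sum_{i:A_i=j}k_ip_j=\sum_{i:B_i=j}k_ip_{A_i}.$$
These are the balance equations of a continuous-time Markov chain. Each pool edge has rate $N_{ij}$ in both directions, and each order has rate $k_i$ from $A_i$ to $B_i$. A positive solution exists if every order lies on a directed cycle. By (2), the system has rational coefficients when the constituent pools have rational reserves. Lemma 3.1 applies to its solution because all limit prices are zero.

Suppose instead that order $i$ lies on no cycle, and let $U$ be the set of assets reachable from $B_i$. By regularity each pool's graph is connected, so each pool lies wholly inside or outside $U$. No order leaves $U$, and order $i$ buys assets of $U$ with an asset outside it. The total value of trades in the assets of $U$ cannot then be zero, so no equilibrium exists. ∎

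This equilibrium also preserves price coherence, and each pool's trade depends only on its own state and the prices. There is no conflict with the impossibility theorems of RGGM, whose examples use another curve or limit orders.

## 4 Hardness with a Single Market Order

The order will sell an asset $s$ for an asset $t$. We normalize $p_t=1$. An order of size $k$ then obtains the rate $p_s$ exactly when the links can carry value $kp_s$ from $t$ to $s$.

The idea is as follows. Join many assets to both $t$ and $s$. Diverting a small flow from asset $i$ to asset $j$ changes the total flow at a rate $\psi_i-\psi_j$, where $\psi_j$ depends on the slopes of the links at $j$. For constant product pools, $\psi$ is an increasing function of price, so every feasible diversion helps. For other curves, assets with equal prices can have different values of $\psi$.

The next definition isolates what the reduction needs. Its levels matter only for pools with fees.

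**Definition 4.1 (Kit).** A *kit* consists of numbers $\rho,a_0,\dots,a_4>0$ and the links below. We write the price of an asset of *level* $\ell$ as $a_\ell q$. The functions $I,O_1,O_2$ must not depend on $\ell$.

- **(K1)** For each level, an *inlet* from $t$ has capacity $I(q)$. This function is nonincreasing, with $I(1)>0$ and $I'(1)<0$.
- **(K2)** For each level, two monotone *outlets* to $s$ have capacities $O_1(q,p_s)$ and $O_2(q,p_s)$. At $(1,\rho)$ they are positive and differentiable in $q$, with different logarithmic derivatives.
- **(K3)** For $\ell>\ell'$, a *wire* runs from level $\ell$ to level $\ell'$. It never carries flow toward the end with larger $q$. When its ends have parameters $q,q'\in[1-2\delta,1+2\delta]$, its forward capacity is $(q-q')^++o(\delta)$ and its backward capacity is $O(\delta)$.

**Theorem 4.2.** *If a family of pools has a kit, then for some $\alpha>1$ it is NP-hard to compute an $\alpha$-Pareto optimal equilibrium of a batch with one market order.*

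We reduce from MAX-CUT. There is a constant $\gamma>0$ such that, given a cubic graph $G$ on $N$ vertices and a number $K$, it is NP-hard to distinguish $\mathrm{MC}(G)\ge K$ from $\mathrm{MC}(G)\le K-\gamma N$ [Berman and Karpinski 1999].

We choose a small constant $\eta$ and then a much smaller constant $\delta$. The constants in $O(\cdot)$ depend only on the kit. Terms $o(\cdot)$ refer to $\delta\to0$ with $\eta$ fixed, and they are uniform in $G$.

### 4.1 The Construction

**Terminal links.** Let $c_0=-I'(1)/I(1)$. Scaled copies of the two outlets, placed in parallel, realize every logarithmic derivative $\beta$ in some nondegenerate compact interval of positive numbers. Thus $\psi=c_0/(c_0+\beta)$ ranges over a nondegenerate compact interval $J\subset(0,1)$.

Each inner asset $j$ has a level, a parameter $\psi_j\in J$, and a sign $e_j=\pm1$. Put $m_j=\psi_j/c_0$. Give $j$ an inlet of capacity $m_j+\delta e_j$ at $q=1$. Also give it the outlet mixture for $\psi_j$, with capacity $m_j$ at $(1,\rho)$. Write $q_j=1+\delta\xi_j$. For $|\xi_j|\le2$, the two capacities are

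$$\mathrm{In}_j=m_j+\delta(e_j-\psi_j\xi_j)+o(\delta),\qquad \mathrm{Out}_j=m_j+\delta(1-\psi_j)\xi_j+o(\delta). \tag{4}$$

By homogeneity, (4) holds both for $p_s=\rho$ and for $p_s=\rho^-:=(1-\delta^2)\rho$.

**The graph.** Color $G$ properly with colors $1,\dots,4$, and direct each edge from the higher color to the lower. Let $D_j$ be the out-degree of $j$ minus its in-degree. Fix $\psi^1<\dots<\psi^4$ in the interior of $J$ with equal spacing $h$, and put $\mu=6\eta/h$.

- A vertex $j$ of color $\ell$ becomes an asset of level $\ell$, with $\psi_j=\psi^\ell$ and $e_j=1$.
- It has a partner $j'$ of level 0, with $\psi_{j'}=\psi_j-\eta D_j$ and $e_{j'}=-1$.
- A *control wire* from $j$ to $j'$ is scaled by $2/\mu$.
- Each edge $i\to j$ becomes an *edge wire* scaled by $2\eta/(\psi_i-\psi_j)$.

For every real vector $b$, the identity $\sum_jD_j=0$ gives

$$\sum_jD_j(1-b_j)+2\sum_{i\to j}(b_i-b_j)^+=\sum_{i\to j}|b_i-b_j|. \tag{5}$$

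**Accounting.** Consider a flow of value $Y$ from $t$ to $s$, at prices with all $|\xi_j|\le2$. Let $f_j^{\rm in}$ and $f_j^{\rm out}$ be the terminal flows at $j$. Then $n_j=f_j^{\rm in}-f_j^{\rm out}$ is the net outflow of $j$ along wires. Let
$$\Delta_j=(\mathrm{In}_j-f_j^{\rm in})+(\mathrm{Out}_j-f_j^{\rm out})$$
be the unused terminal capacity. By (4),

$$|n_j-\delta(e_j-\xi_j)|\le\Delta_j+o(\delta). \tag{6}$$

Moreover,
$$Y=\sum_j\big[(1-\psi_j)f_j^{\rm in}+\psi_jf_j^{\rm out}\big]+\sum_j\psi_jn_j.$$
The terms in $\xi_j$ cancel in $(1-\psi_j)\mathrm{In}_j+\psi_j\mathrm{Out}_j$. Hence

$$Y=Y_0+\Gamma-\Lambda+o(\delta)N, \tag{7}$$

where $y_{ij}$ denotes the signed flow on a wire and
$$Y_0=\sum_j\big(m_j+\delta(1-\psi_j)e_j\big),\qquad \Gamma=\sum_{\text{wires }i\to j}y_{ij}(\psi_i-\psi_j).$$
The loss $\Lambda$ lies between $c_1\sum_j\Delta_j$ and $\sum_j\Delta_j$, where $c_1=\min_{\psi\in J}\min(\psi,1-\psi)>0$.

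### 4.2 From Cuts to Flows and Back

**Lemma 4.3.** *At $p_s=\rho$, some prices admit a flow of value at least*
$$Y_0+\eta\delta\big(\mathrm{MC}(G)-O(\eta)N\big)-o(\delta)N.$$

*Proof.* Let $b\in\{0,1\}^N$ be a maximum cut. Send $\delta(1-\mu)(1-b_j)$ along the control wire of $j$. Along each edge wire $i\to j$ with $b_i=1$ and $b_j=0$, send $(1-4\mu)\delta\cdot2\eta/(\psi_i-\psi_j)$. The other wires carry nothing. Set $\xi_j=e_j-n_j/\delta$ for every inner asset.

Edge wires contribute at most $\mu$ to $|n_j|/\delta$. So $b_j=1$ gives $\xi_j\in[1-\mu,1+\mu]$, while $b_j=0$ gives $\xi_j\in[0,2\mu]$ and $\xi_{j'}=-\mu$. A used control wire thus has a gap in $\xi$ of at least $\mu$, and a used edge wire has a gap of at least $1-3\mu$. By (K3), both have enough capacity.

By (4), $\mathrm{In}_j-\mathrm{Out}_j=n_j+o(\delta)$, so the terminal flows can be chosen with $\Delta_j=o(\delta)$. By (5), $\Gamma=\eta\delta(\mathrm{MC}(G)-O(\eta)N)$. Now apply (7). ∎

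**Lemma 4.4.** *At any prices with $p_s\ge\rho^-$, every flow has value at most*
$$Y_0+\eta\delta\big(\mathrm{MC}(G)+O(\eta)N\big)+o(\delta)N.$$

*Proof.* By monotonicity we may use the outlet capacities at $\rho^-$. Decompose the flow into simple paths from $t$ to $s$, and discard cycles. By (K3), $\xi$ is nonincreasing along each path.

*Step 1: bounding the prices.* Let $H=\{j:\xi_j>2\}$. Every path that meets $H$ enters it directly from $t$. These paths therefore carry at most $\sum_{j\in H}\mathrm{In}_j$, evaluated at $\xi_j=2$. Delete them, reset $\xi_j=2$ on $H$, and saturate each of these inlets with a direct path $t\to j\to s$. This is feasible, because (4) gives $\mathrm{In}_j<\mathrm{Out}_j$ at $\xi_j=2$. It does not decrease the flow value.

Symmetrically, every path that meets $\{j:\xi_j<-2\}$ leaves this set directly to $s$. Replace those paths by direct paths at $\xi_j=-2$. We may now assume that all $|\xi_j|\le2$.

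*Step 2: extracting a cut.* Let $\delta\zeta_j$ be the signed flow on the control wire of vertex $j$. Each edge wire carries $O(\eta\delta)$ in absolute value. Applying (6) at $j$ and $j'$ gives
$$|\xi_j-(1-\zeta_j)|+|\xi_{j'}-(\zeta_j-1)|\le E_j,$$
where $E_j=(\Delta_j+\Delta_{j'})/\delta+O(\eta)+o(1)$.

If $\zeta_j>0$, then $\xi_j\ge\xi_{j'}$, so $\zeta_j\le1+E_j/2$. If $\zeta_j<0$, then $\xi_j\le\xi_{j'}$, so $2+2|\zeta_j|\le E_j$. In either case, some $b_j\in[0,1]$ satisfies
$$|\zeta_j-(1-b_j)|\le E_j,\qquad|\xi_j-b_j|\le2E_j.$$

The forward capacities of the edge wires, together with (5), now give
$$\Gamma\le\eta\delta\Big[\sum_jD_j\zeta_j+2\sum_{i\to j}(\xi_i-\xi_j)^+\Big]+o(\delta)N\le\eta\delta\Big[\sum_{i\to j}|b_i-b_j|+15\sum_jE_j\Big]+o(\delta)N.$$
The sum $\sum|b_i-b_j|$ is convex on $[0,1]^N$, so it is at most $\mathrm{MC}(G)$. Once $15\eta\le c_1$, the loss $\Lambda$ in (7) absorbs all the terms $\Delta_j$. ∎

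*Proof of Theorem 4.2.* Choose $\eta$, and then $\delta$, so that the total error in each lemma is at most $\eta\delta\gamma N/4$. Add a market order selling $k$ units of $s$ for $t$, where $k$ is rational and
$$k\rho=Y_0+\eta\delta(K-\gamma N/2)\pm\delta^2N.$$

If $\mathrm{MC}(G)\ge K$, scaling down the flow of Lemma 4.3 gives an equilibrium with rate $\rho$. If $\mathrm{MC}(G)\le K-\gamma N$, an equilibrium with rate at least $\rho^-$ would give a flow of value at least $k\rho^-=k\rho-O(\delta^2N)$. This contradicts Lemma 4.4 for small $\delta$. Equilibria exist in both cases, since the direct paths suffice for small $p_s$.

An $\alpha$-Pareto optimal equilibrium with $\alpha<1/(1-\delta^2)$ therefore distinguishes the two cases.

The batch uses finitely many distinct pools, chosen independently of $G$, so the reduction takes polynomial time. Their sizes can be rounded up to rationals by factors of at most $1+\delta^2$. This changes flow values by only $O(\delta^2N)$. ∎

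## 5 Constructing Kits

### 5.1 Local Behavior of a Regular CFMM

Take a regular pool that is coherent at $\mathbf 1$, and expand
$$\Pi\big((\mathbf 1+w)^2\big)=w^\top Mw+C(w)+o(\|w\|^3),$$
where $C$ is a cubic form. The matrix $M=2\nabla^2\Pi(\mathbf 1)$ is positive semidefinite, and its kernel is spanned by $\mathbf 1$. Second derivatives of $p\mapsto\Pi(p^2)$ are homogeneous of degree zero, so $C(w+c\mathbf 1)=C(w)$ for all $c$.

**Lemma 5.1.** *Suppose $\kappa\,w^\top Mw<C(w)$. For small $\sigma>0$, the trade $z=\sigma(1+\kappa\sigma)(Mw)/p$ is acceptable and has value zero at $p=\mathbf 1+\sigma w$.*

*Proof.* The value is zero because $\mathbf 1^\top M=0$. By (1) and homogeneity, it suffices to show that the convex function $F(\pi)=\Pi(\pi)-\pi\cdot z$ is positive on the slice $\pi_1=p_1^2$.

Write $\pi=(\mathbf 1+\sigma\omega)^2$ with $\omega_1=w_1$. Uniformly on the ball $\|\omega-w\|\le1$,
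$$\pi_j/p_j=1+\sigma(2\omega_j-w_j)+\sigma^2(\omega_j-w_j)^2+O(\sigma^3).$$
Therefore
$$F/\sigma^2=(\omega-w)^\top M(\omega-w)+\sigma H(\omega)+o(\sigma),$$
where
$$H(\omega)=C(\omega)-\kappa(2\omega-w)^\top Mw-\sum_j(Mw)_j(\omega_j-w_j)^2.$$

The quadratic term is positive definite on the slice, and $H(w)>0$. For small $\sigma$, $F$ is thus positive on the ball, and larger on its boundary than at its center. So $F$ has a positive local minimum, which is global by convexity. ∎

Consider a link made of such pools, with forms $M_e$ and $C_e$. Call a vector $w$ on its assets *harmonic* if $w_A=1$, $w_B=0$, every $M_ew$ is nonzero, and $\sum_eM_ew$ vanishes at the private assets. The link's *conductance* is $R=\sum_ew^\top M_ew$. Its *cubic term* is $\bar C=\sum_eC_e(w)$.

**Lemma 5.2.** *If a link has a harmonic vector, then as $\sigma\downarrow0$,*
$$R\sigma-O(\sigma^2)\le g(1+\sigma)\le R\sigma+\bar C\sigma^2+o(\sigma^2).$$
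*For a link with one pool, the second inequality is an equality.*

*Proof.* The upper bound is (3) at $p=\mathbf 1+\sigma w$. For the lower bound, note that $\sum_eM_ew$ equals $R$ at $A$ and $-R$ at $B$. Apply Lemma 5.1 to all pools with one sufficiently negative $\kappa$. The resulting trades conserve the private assets and carry $\sigma(1+\kappa\sigma)R$. With one pool, any $\kappa<\bar C/R$ works. ∎

A link with one pool always has a harmonic vector: minimize $w^\top Mw$ subject to $w_A=1$ and $w_B=0$. Reversing the link replaces $w$ by $\mathbf 1-w$, which preserves $R$ and negates $\bar C$. Let $W$ be such a link, oriented so that $\bar C\ge0$, and let $R_W$ be its conductance.

By (1), for $\lambda>1$,
$$\frac1{g_W(\lambda)}=\sup_{\pi:\,\Pi(\pi)>0}\frac{\pi_A/\lambda-\pi_B}{\Pi(\pi)}.$$
This is a positive, finite, convex function of $1/\lambda$. Hence $g_W$ is locally Lipschitz on $(1,\infty)$. Also $g_W(1)=0$, in either orientation.

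### 5.2 Every Other Regular CFMM Has a Kit

*Proof of Theorem 1.3(b).* Suppose the third derivative of $p\mapsto V(p^2)$ vanishes everywhere. By homogeneity, $V(p^2)=p^\top Np$ for a symmetric matrix $N$. The reserves $\nabla V(p^2)=(Np)/p$ are nonnegative for all $p>0$, so $N$ is nonnegative. The CFMM is then a constant product network.

We may therefore pick a point where the third derivative is nonzero. Rescale units so that this point is $\mathbf 1$, and start the pool there. Then $C\not\equiv0$.

*A link with negative cubic term.* A *resistor* of conductance $c$ consists of two oppositely oriented copies of $W$ in parallel, each scaled by $c/(2R_W)$. Given values at its ends, extend them to the private assets by affine images of the harmonic vector of $W$. The two cubic terms then cancel.

Since $C$ is odd, homogeneous, and invariant under adding multiples of $\mathbf 1$, there is $w\in(1/3,2/3)^d$ with $C(w)<0$. Build a link $X$ as follows.

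1. Take one central pool with values $w$ on its assets. Add assets $A,A',B',B$ with values $1,2/3,1/3,0$.
2. Join each central asset $j$ to $A'$ and to $B'$ by resistors. Choose their conductances $c_j,c_j'>0$ so that
$$(Mw)_j=c_j(2/3-w_j)-c_j'(w_j-1/3).$$
3. Put $R_X=\sum_jc_j(2/3-w_j)$, which also equals $\sum_jc_j'(w_j-1/3)$. Join $A$ to $A'$, and $B'$ to $B$, by resistors of conductance $3R_X$.

All assets except $A$ and $B$ are private. The assigned values are harmonic, with conductance $R_X$ and cubic term $C(w)<0$.

The link $X$ is monotone. Indeed, when it carries positive flow, each pool in its two end resistors carries nonnegative flow. Those flows remain acceptable when $p_A$ rises or $p_B$ falls.

*Different logarithmic derivatives.* By Lemma 5.2, the ratio $g_X/g_W$ tends to $R_X/R_W$ as $\lambda\downarrow1$. It is strictly below this limit for $\lambda$ slightly above 1. So there is an interval in $(1,\infty)$ over which $\ln g_X$ increases by less than $\ln g_W$.

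The first function is nondecreasing, so the integral of its derivative is at most its increase. The second is absolutely continuous. Hence, at some $\lambda_1>1$, both are differentiable and
$$(\ln g_X)'(\lambda_1)<(\ln g_W)'(\lambda_1).$$

*The kit.* The function $g_W(\lambda)/\lambda$ is positive and locally Lipschitz, and it tends to zero as $\lambda\downarrow1$. It therefore has a positive derivative at some $\lambda_0>1$. Set every $a_\ell=1/\lambda_0$, and set $\rho=1/(\lambda_0\lambda_1)$.

As an inlet, $W$ has capacity $g_W(\lambda)/\lambda$ at $\lambda=\lambda_0/q$, which gives (K1). The outlets $W$ and $X$ give (K2). By Lemma 5.2 and price coherence, a scaled copy of $W$ gives (K3). Theorem 4.2 completes the proof. ∎

### 5.3 Fees, Bounded Ranges, and Incoherent Prices

*Proof of Theorem 1.4.* We give a kit in each case.

*(i)* Suppose a pool with reserves $(1,1)$ credits only a fraction $1/\theta<1$ of its input to the invariant. As in (2), its capacity is $(p_A-\theta p_B)^+$, and symmetrically in the other direction. A chain of $h$ such pools has capacity proportional to $(p_A-\theta^hp_B)^+$. To see this, add the $h$ constraints with weights $1,\theta,\dots,\theta^{h-1}$, and note that they can all be tight.

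Take $a_\ell=\theta^{\ell-6}$ and $\rho=\theta^{-9}$. After scaling, the following chains form a kit.

| Link | Length | Capacity |
|---|---|---|
| Inlet to level $\ell$ | $5-\ell$ | $(1-q/\theta)^+$ |
| Outlet $i\in\{1,2\}$ from level $\ell$ | $\ell+i$ | $(q-\theta^{i+6}p_s)^+$ |
| Wire from level $\ell$ to $\ell'$ | $\ell-\ell'$ | $(q-q')^+$ |

The outlets have logarithmic derivatives $1/(1-\theta^{i-3})$ at $(1,\rho)$, and these differ. A wire can carry backward flow only if $q'>\theta^2q$.

*(ii)* A coherent copy in the interior of its range has $g(\lambda)=\min\{R(\lambda-1),c\lambda\}$ for $\lambda\ge1$. Here $c$ is its reserve of the asset sold. The ratio $c/R$ tends to zero near the end of the range. Choose two copies $W,X$ and a number $\lambda_1>1$ at which $W$ is on the first branch and $X$ is on the second. Their logarithmic derivatives are $1/(\lambda_1-1)$ and $1/\lambda_1$. Assemble the kit as in §5.2, with $\lambda_0=\lambda_1$.

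*(iii)* Let $W$ have reserves $(1,1)$ and let $X$ have reserves $(1,2)$. By (2), $g_W=(\lambda-1)^+$ and $g_X=(\lambda-2)^+$. Assemble the kit in the same way, with $\lambda_0=\lambda_1=3$. ∎

## 6 Hardness with Limit Orders

A limit order that is too large to fill acts as a constraint on prices. We use such orders to forbid pairs of assets on a route.

*Proof of Theorem 1.5.* Given a 3-CNF formula, create one *stage* for each variable, followed by one for each clause. Let $m$ be the number of stages. Stage $i$ lies between junction assets $J_{i-1}$ and $J_i$, where $J_0=t$ and $J_m=s$. Let $J^*$ be the junction that separates the variable stages from the clause stages.

A variable stage has one middle asset for each truth value. A clause stage has one for each of its literals. Join each middle asset to its two junctions by copies of the link $W$.

Put $\sigma=1/(8m)$. By Lemma 5.2, we can scale these links by $O(m)$ so that $g(1+\sigma)>1$. Let $Q=O(m^2)$ bound the sum of all pool reserves.

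Fix $r\le1/4$. For each literal asset $v$, let $w(v)$ be the variable asset whose truth value falsifies that literal. Add the *conflict order* $(v,w(v),(Q+1)/r,r)$. If its rate exceeded $r$, it would buy more than $Q$ units of $w(v)$, which no order sells. Every equilibrium therefore satisfies

$$p_v\le r\,p_{w(v)}, \tag{8}$$

and the conflict orders always have their initial utilities.

*Satisfiable formulas.* Take the path from $t$ to $s$ through a satisfying assignment and one true literal per clause. Let prices fall by a factor $1+\sigma$ along each link, starting from $p_t=1$. Then $p_s=(1+\sigma)^{-2m}\ge3/4$, and the path can carry $p_s$.

Price the variable assets off the path at $2/r$, and the literal assets off the path at $rp_s/2$. Then (8) holds strictly, so all conflict orders are idle. Links off the path make no trade. Private assets get price 1.

For an arbitrary formula, take any path and insert an extra price drop by the factor $r$ just after $J^*$. The same construction then works with $p_s\ge3r/4$.

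*Unsatisfiable formulas.* Suppose that links and conflict orders carry positive flow from $t$ to $s$. Take a simple path from $t$ to $s$ in the support of this flow.

The path uses no conflict order. Such an order leads from a clause stage back to a variable stage, so using it would force a second visit to $J^*$. The path thus selects one middle asset in each stage, and prices are nonincreasing along it.

The selected assignment falsifies some clause. So the path contains some $w(v)$ and, later, $v$. By (8),
$$p_s/p_t\le p_v/p_{w(v)}\le r.$$

*(a)* Take $r=2^{-\lceil n^c\rceil-1}$, and add a market order selling one unit of $s$ for $t$. An equilibrium exists, and Pareto comparisons depend only on this order. If the formula is unsatisfiable, its rate is at most $r$. Otherwise, its rate in a $2^{n^c}$-Pareto optimal equilibrium is at least $(3/4)2^{-n^c}>r$.

*(b)* Take $r=1/4$ and add the order $(s,t,1,1/2)$. This order can gain exactly when the formula is satisfiable, and no other order can gain.

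*(c)* Take $r=1/4$. Add a chain of $T$ orders of size 1 from $s$ to $t$ through new assets. The first has limit price $1/2$, and the others have limit price 1.

If the formula is satisfiable, price the new assets at $p_t=1$. Each chain order can then sell value $p_s\ge3/4$. The largest price is 8, so the volume is at least $3T/32$.

If the formula is unsatisfiable, no chain order trades. For if one did, conservation would force all of them to trade. This would give $p_s/p_t\ge1/2$ along with positive flow from $t$ to $s$, which we have excluded. The conflict orders buy at most $Q$ units in total, so the volume is at most $Q$.

Since $n=T+O(m)$, taking $T$ to be a large enough power of $m$ gives the gap $n^{1-\varepsilon}$. ∎

The same gap holds, up to a constant factor, if volume is measured at the pre-batch prices.

## 7 Guarantees for Arbitrary Curves

For market orders, the loss from Trading Rule S is at most logarithmic in the price impact.

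**Proposition 7.1.** *Consider market orders and price-coherent two-asset pools. In an equilibrium under Trading Rule S, let order $i$ sell value $v_i$ at rate $\rho_i$ and receive $b_i$ units. If an allocation conserves assets, is acceptable to the pools, and gives order $i$ the amount $b_i'$, then*
$$\sum_iv_i\frac{b_i'}{b_i}\le\sum_iv_i\Big(1+\ln\frac1{\rho_i}\Big).$$

*Proof.* Let pool $e$ carry $y_e$ from $A$ to $B$, where $p_A\ge p_B$. Consider an acceptable trade with positive profit at $p$. It pays out at most $y_e/p_A$ units of $A$. Otherwise, increasing its input of $B$ would give a zero-value trade larger than the one made under Rule S. By coherence, it takes in at least as many units as it pays out. Hence
$$\Pi_e(p)\le y_e(1-p_B/p_A)\le y_e\ln(p_A/p_B).$$

Since the flows form a circulation, these bounds sum to $\sum_iv_i\ln(1/\rho_i)$. Conservation and (1) give $\sum_ip_{B_i}b_i'\le\sum_iv_i+\sum_e\Pi_e(p)$. Finally, $p_{B_i}=v_i/b_i$. ∎

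The hardness for market orders comes from requiring the *pools* to trade at the batch prices. Suppose that only the orders must do so, and that leftover assets may be discarded. With $\chi=\ln p$, the feasible outcomes are those satisfying
$$\sum_ik_i\big(e^{\chi_{A_i}-\chi_{B_i}}\mathbf 1_{B_i}-\mathbf 1_{A_i}\big)\le\sum_ez_e,\qquad z_e\text{ acceptable},$$
where $\mathbf 1_A$ is the unit vector of asset $A$. These constraints are convex for arbitrary CFMMs. The linear objective $\sum_i(\chi_{A_i}-\chi_{B_i})$ is the sum of log utilities, up to a constant. Any maximizer is therefore Pareto optimal among these outcomes.

## 8 Conclusion and Open Problems

Unless P = NP, no polynomial-time exchange in the model of RGGM can guarantee Pareto optimality or maximum volume. For market orders and coherent regular pools, constant product networks are the only CFMMs that admit efficient Pareto optimal clearing. For them, Trading Rule S already achieves it.

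**Open Problems.** For market orders, the best approximation ratio lies between the constant of Theorem 1.3 and the bound of Proposition 7.1, and we have not determined it. We also do not know the complexity of Pareto optimal clearing with limit orders when pools are exempt from uniform prices.
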